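\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact results on phase-shift inversion in oscillator systems with periodically switching couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Oscillators whose couplings are switched periodically can be more coherent when the interactions are sparsest than when they are densest. This phase-shift inversion was found in simulations of the Kuramoto model at relatively fast switching, and was attributed to critical slowing down. We treat the thermodynamic limit analytically. For Gaussian natural frequencies, we prove that the transition is continuous with exponent $1/2$ and that the emerging state is inverted at every switching frequency. For fast switching we obtain the order parameter's response in closed form at all supercritical couplings. The inversion then occupies the window $1.596<K<1.996$, which reaches far into the synchronized phase. For Lorentzian frequencies, we prove that inversion never occurs, although the relaxation time still diverges. A conservation law due to the time-reversal symmetry of the switching traces the difference to the shape of the frequency distribution. The result at onset extends to annealed scale-free networks.
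\end{abstract}

\maketitle

\section{introduction}

The Kuramoto model is the standard description of how a population of oscillators with different frequencies becomes synchronized~\cite{Kuramoto,Acebron}. In many applications the interactions change with time~\cite{Holme}, and one would like to know what the collective response reveals about the population. Lee, Lee, Son, and Holme~\cite{Lee} simulated Gaussian-distributed oscillators with periodically switching edges. They reported a mean-field transition, and a response whose amplitude and loop area scale as the inverse switching frequency. Their main finding was that, near the transition and for relatively fast switching, the order parameter is larger at the minimum edge density than at the maximum. They named this phase-shift inversion and argued that it results from the diverging relaxation time.

Analytical work on time-dependent couplings has relied mostly on Lorentzian frequencies, for which the Ott--Antonsen (OA) reduction~\cite{OA} closes. Examples are switching between two populations~\cite{So} and Markovian switching~\cite{Chen}. Closest to our problem, Petkoski and Stefanovska~\cite{Petkoski} derived the Lorentzian order-parameter equation under modulated coupling, together with its slow and fast limits. For Gaussian frequencies the reduction remains infinite dimensional. The static bifurcation is understood~\cite{Chiba,Dietert}, but we know of no derivation of the inversion or of its boundaries.

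In this paper, we prove that the inversion occurs at the onset of synchronization for every switching frequency, and we find its exact extent for fast switching. We also show that a diverging relaxation time does not suffice to produce it. Our starting point is the Volterra equation of Strogatz, Mirollo, and Matthews~\cite{SMM}. With periodic coupling it becomes a renewal equation of the type used for seasonal epidemics~\cite{Bacaer}, from which we borrow the spectral definition of the threshold and the language of age-structured populations.

\section{model}

The model of Ref.~\cite{Lee}, written with attractive coupling, is
\begin{equation}
\dot\phi_i=\omega_i+\frac{2K}{N}\sum_{j=1}^N a_{ij}T_{ij}(t)\sin(\phi_j-\phi_i).
\label{model}
\end{equation}
Here $a_{ij}$ is the adjacency matrix, and $T_{ij}=1$ if $\sin(\Omega t+\theta_{ij})>0$ and $0$ otherwise. The edge phases $\theta_{ij}$ are independent and uniform on $[0,\pi)$. The frequency density $g(\omega)$ is the standard Gaussian unless stated otherwise. After a shift of time, the expected edge density is the triangle wave
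\[
\rho(t)=|t|/\tau\quad(|t|\le\tau),\qquad \tau=\pi/\Omega,
\]
with period $2\tau$. We put $k(t)=K\rho(t)$ and denote averages over a period by an overline. A state with order parameter $\Delta(t)=|N^{-1}\sum_je^{i\phi_j}|$ is \emph{inverted} if $\Delta(\tau)<\Delta(0)$.

For global coupling, the symmetric matrix $T_{ij}(t)-\rho(t)$ has independent, centered, bounded entries above the diagonal. Its expected operator norm is therefore $O(\sqrt N)$~\cite{Latala}. By Gronwall's inequality, replacing $T_{ij}$ by $\rho$ changes the phases by $O(N^{-1/2})$, in root mean square, on bounded time intervals. We make this replacement and let $N\to\infty$.

On the invariant OA manifold, let $\alpha(\omega,t)$ be the mean of $e^{i\phi}$ at frequency $\omega$. Reflection-symmetric states obey~\cite{OA}
\begin{equation}
\dot\alpha=i\omega\alpha+h(t)(1-\alpha^2),\qquad h=k\Delta,\qquad
\Delta=\langle\alpha\rangle_g\equiv\int g(\omega)\,\alpha\,d\omega .
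\label{OA}
\end{equation}
For a continuous real $2\tau$-periodic $h$ and $\mathrm{Im}\,\omega>0$, the period map of the first equation is a M\"obius map that sends the closed unit disk into its interior. Hence there is a unique periodic solution $\alpha_h$ in the disk, and it is analytic in $\omega$. As in the static theory~\cite{Chiba,Dietert}, we exploit this analyticity and move the Gaussian integral to the line $\mathrm{Im}\,\omega=1$. A \emph{periodic state} is then a nonzero, nonnegative, continuous periodic solution of
\begin{equation}
\Delta=\mathcal F[k\Delta],\qquad \mathcal F[h]=\langle\alpha_h\rangle_g .
\label{self}
\end{equation}
The threshold without switching is $K_0=\sqrt{8/\pi}\simeq1.596$.

\section{results}

\subsection{Globally coupled oscillators}

We establish the following three statements.

(i) \emph{For every $\Omega>0$, incoherence loses linear stability at a coupling $K_c(\Omega)\in(1.44,2.17)$. A unique branch of periodic states bifurcates there, with $\Delta(t)\sim(K-K_c)^{1/2}z(t)$ and $z>0$. The profile satisfies $z(\tau)<z(0)$, so the branch is inverted on an interval of $K$ above $K_c$.}

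(ii) \emph{For fixed $K>K_0$ and large $\Omega$, there are periodic states near the static synchronized state. They are inverted if $K<K_*$ and not inverted if $K>K_*$, where $K_*\simeq1.996$ is given by Eq.~(\ref{Kstar}).}

(iii) \emph{For Lorentzian frequencies, the periodic state is not inverted for any $K$ or $\Omega$.}

\subsubsection{The synchronization transition}

Let $G(a)=\langle e^{i\omega a}\rangle_g=e^{-a^2/2}$, and write $(G*h)(t)=\int_0^\infty G(a)h(t-a)\,da$. On $\mathrm{Im}\,\omega=1$,
\[
\alpha_h(t)=\int_0^\infty e^{i\omega a}\,[h(1-\alpha_h^2)](t-a)\,da .
\]
This is a contraction for $\|h\|_\infty<1/2$. Thus $\mathcal F$ is odd and analytic near $0$, and iteration gives
\begin{align}
\mathcal F[h]&=G*h-\mathcal C[h]+O(\|h\|_\infty^5),\label{cubic}\\
\mathcal C[h](t)&=\iiint_{a,b,c>0}G(a+b+c)\,h(t-a)h(t-a-b)h(t-a-c)\,da\,db\,dc .\nonumber
\end{align}

The operator $\mathcal Ly=G*(\rho y)$ is compact and strongly positive on continuous periodic functions. By the Krein--Rutman theorem, its spectral radius, which we call $1/K_c$, is a simple eigenvalue and the only one with a positive eigenfunction $z$. At $K=K_c$, therefore,
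\begin{equation}
z=G*u,\qquad u=kz .
\label{renewal}
\end{equation}
Since $\rho$ is even, the left eigenfunction is $\ell(t)=\rho(t)z(-t)$.

A perturbation $e^{\lambda t}y(t)$ of incoherence, with $y$ periodic, obeys $y=K\mathcal L_\lambda y$, where $\mathcal L_\lambda$ has the kernel $G(a)e^{-\lambda a}$. We have $|\mathcal L_\lambda y|\le\mathcal L_{\mathrm{Re}\lambda}|y|$, and the spectral radius of $\mathcal L_\lambda$ decreases continuously to zero as $\lambda$ increases along the real axis. Hence a growing mode exists exactly when $K>K_c$.

The theorem on bifurcation from a simple eigenvalue~\cite{CR} now applies to Eq.~(\ref{self}). The nonzero solutions near $(K_c,0)$ form one curve, and pairing Eq.~(\ref{cubic}) with $\ell$ gives
\begin{equation}
\Delta=\epsilon z+O(\epsilon^3),\qquad
\frac{K}{K_c}=1+\epsilon^2\,\frac{\overline{\ell\,\mathcal C[u]}}{\overline{\ell z}}+O(\epsilon^4).
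\label{branch}
\end{equation}
The coefficient of $\epsilon^2$ is positive because $G>0$. The transition is thus continuous, with exponent $1/2$, for every $\Omega$.

The branch is also locally attracting within Eq.~(\ref{OA}). To see this, let the period map act on bounded continuous functions $\alpha$ on $\mathrm{Im}\,\omega=1$ with $\alpha(-\omega^*)=\alpha(\omega)^*$. Its derivative at $0$ is multiplication by $e^{2i\omega\tau}$, of norm $e^{-2\tau}$, plus a compact operator. The spectrum outside that radius consists of the multipliers $e^{2\lambda\tau}$ found above. At $K_c$, pairing $|y|\le K_c\mathcal L_{\mathrm{Re}\lambda}|y|$ with $\ell$ shows that the only multiplier of modulus at least one is $1$, with mode $z$. The quantity $\overline{\ell\,[(aG)*u]}$ is positive, which excludes a Jordan chain and gives $d\lambda/dK>0$. Exchange of stability~\cite{CR} then makes the supercritical branch stable.

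It remains to bound $K_c$ and to prove $z(\tau)<z(0)$. In the next three parts, $K=K_c$.

\subsubsection{Age distribution and a conservation law}

Equation~(\ref{renewal}) describes a population of size $z$ with birth rate $k$ per individual and death rate $-G'(a)/G(a)=a$ at age $a$. Its age density is
\[
p_t(a)=G(a)\,u(t-a)/z(t).
\]
Let $m(t)$ be the mean age and $P_t(a)$ the fraction older than $a$. Differentiating Eq.~(\ref{renewal}) gives
\begin{equation}
\dot z/z=k-m .
\label{logz}
\end{equation}
The individuals born before a fixed time are the oldest ones, so their mean death rate is at least $m$. Their share of the population therefore decays at a rate of at least $k$, which gives
\begin{equation}
P_t(a)\le\exp\Big[-\int_{t-a}^tk(s)\,ds\Big].
\label{Pbound}
\end{equation}

Now define
\[
B(t)=\iint_{a,b>0}G(a+b)\,u(t-a)\,u(-t-b)\,da\,db .
\]
This is the usual pairing of a renewal equation with its adjoint~\cite{MMP}, with the adjoint solution supplied by time reversal. Changing variables to the birth times $t-a$ and $-t-b$, we find $\dot B=u(t)z(-t)-u(-t)z(t)$. This vanishes because $k$ is even. Since $G(a+b)=G(a)G(b)e^{-ab}$, the equality $B(\tau)=B(0)$ reads
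\begin{equation}
z(\tau)^2Q_\tau=z(0)^2Q_0,\qquad Q_t=\iint e^{-ab}\,p_t(a)p_t(b)\,da\,db .
\label{conserved}
\end{equation}
Inversion is thus equivalent to $Q_\tau>Q_0$, which says that the population is younger at maximum density than at minimum density.

We will need two bounds. The first is
\begin{equation}
1.44<49/34\le K_c\le e\sqrt{2/\pi}<2.17 .
\label{Kbounds}
\end{equation}
For the upper bound, apply Jensen's inequality to Eq.~(\ref{renewal}) and average over a period. This gives $\overline{\ln z}\ge\ln\sqrt{\pi/2}+\overline{\ln k}+\overline{\ln z}$, where $\overline{\ln k}=\ln(K/e)$.

For the lower bound, note that $G(a)\le(1+5a/2)e^{-7a/4}$. Indeed, the logarithm of the ratio of the right side to the left vanishes at $0$ and tends to $+\infty$. Its only interior minimum is at the larger root of $a^2-1.35a+0.3$, where its value is $0.0015\ldots>0$. Let $v_0$ and $v_1$ be the convolutions of $u$ with $e^{-7a/4}$ and $ae^{-7a/4}$. Then $\zeta=v_0+\frac52v_1\ge z$, and
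\[
\dot v_1=\zeta-\tfrac{17}{4}v_1,\qquad \dot\zeta=u+\tfrac34\zeta-\tfrac{25}{4}v_1 .
\]
Logarithmic derivatives average to zero. Hence $\overline{\zeta/v_1}=17/4$, so $\overline{v_1/\zeta}\ge4/17$, and
\[
K/2=\overline{u/z}\ge\overline{u/\zeta}\ge-\tfrac34+\tfrac{25}{17}=\tfrac{49}{68}.
\]

The second bound is
\begin{equation}
0<m(t)\le\frac2K+\frac{29}{70}\tau .
\label{mbound}
\end{equation}
The integral of $k$ over a window of length $a\le2\tau$ is at least $Ka^2/4\tau$, and over a period it is $\eta=K\tau$. Integrating Eq.~(\ref{Pbound}) over $a$ gives
\[
m\le\frac{2\tau\int_0^1e^{-\eta s^2}ds}{1-e^{-\eta}}
=\frac2K\,\frac{\sum_{n\ge0}J_n\eta^n/n!}{(e^\eta-1)/\eta},\qquad J_n=\int_0^1(1-s^2)^nds .
\]
We have $J_0=1$ and $J_{n+1}=J_n(2n+2)/(2n+3)$. The sequence $J_n-1/(n+1)$ starts with $0,\frac16,\frac15,\frac{29}{140}$. It decreases from $n=3$ on, because there $(n+1)J_n\ge(2n+3)/(n+2)$. This last inequality holds at $n=3$, and afterwards its left side exceeds $2$. The ratio above is therefore at most $1+29\eta/140$, which proves Eq.~(\ref{mbound}).

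\subsubsection{Inversion at onset for $\tau\le1.7$}

We compare the birth histories that precede the two extrema of $\rho$. Let
\[
d(a)=u(\tau-a)-u(-a),\qquad \sigma(a)=u(\tau-a)+u(-a).
\]
We first show that $d$ changes sign only once on $(0,\tau)$. Put $F(t)=\ln[u(t)/u(t-\tau)]$ and $s=1-2t/\tau$ for $0<t<\tau$. Equations~(\ref{logz}) and (\ref{mbound}) give
\[
\dot F=\frac{4}{\tau(1-s^2)}-Ks-m(t)+m(t-\tau)
>\frac4\tau-\frac{K^2\tau}{16}-\frac2K-\frac{29\tau}{70},
\]
where we used $1/(1-s^2)\ge1+s^2$ and minimized over $s$. The right side is decreasing in $\tau$ and concave in $K$. At $\tau=1.7$ it exceeds $0.03$ for $K=1.44$ and $0.22$ for $K=2.17$. So $F$ increases strictly from $-\infty$ to $+\infty$, and there is an $a_0$ such that $d>0$ on $(0,a_0)$ and $d<0$ on $(a_0,\tau)$.

Because $d(a+\tau)=-d(a)$, integrals against $d$ can be folded onto $[0,\tau]$ by means of
\[
E(a)=\sum_{n\ge0}(-1)^nG(a+n\tau)=G(a)w(a),\qquad
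w(a)=\sum_{n\ge0}(-1)^ne^{-na\tau-n^2\tau^2/2}.
\]
We claim that $E$ is positive and strictly log-concave for $a>0$. Consider
\[
\Psi(\varphi)=\sum_{n\in\mathbb Z}e^{-|n|a\tau-n^2\tau^2/2}e^{in\varphi}.
\]
This is a Poisson kernel evolved by the heat equation on the circle. It is positive and even, and the maximum principle applied to $\Psi'$ shows that it decreases on $[0,\pi]$. Hence $\Psi''(\pi)\ge0$. It follows that $w=[1+\Psi(\pi)]/2>0$ and $w''=-\tau^2\Psi''(\pi)/2\le0$. So $w$ is positive and concave, and the claim follows.

Consequently, the positive function
\[
Y(a)=\int_0^\infty\sigma(b)\,\frac{E(a+b)}{E(a)}\,db
\]
is strictly decreasing. The conservation law and the symmetry of $G(a+b)$ give
\[
0=B(\tau)-B(0)=\iint G(a+b)\,d(a)\sigma(b)\,da\,db=\int_0^\tau d(a)E(a)Y(a)\,da .
\]
Since $z(\tau)-z(0)=\int_0^\tau d(a)E(a)\,da$, we conclude that
\[
Y(a_0)\,[z(\tau)-z(0)]=\int_0^\tau d(a)E(a)\,[Y(a_0)-Y(a)]\,da<0 .
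\]

\subsubsection{Inversion at onset for $\tau\ge1.7$}

Suppose that $z(\tau)\ge z(0)$, so that $Q_\tau\le Q_0$ by Eq.~(\ref{conserved}). We derive a contradiction by showing that $Q_0<0.608$ and $Q_\tau>0.612$.

At minimum density, Eq.~(\ref{logz}) gives, for $a\le\tau$,
\[
p_0(a)=\frac{Ka}{\tau}\exp\Big[-\Big(1+\frac K\tau\Big)\frac{a^2}{2}+\int_0^am(-b)\,db\Big].
\]
We have $m>0$, and $1+K/\tau<16/7$ by Eq.~(\ref{Kbounds}). On $[0,1.7]$, therefore, $p_0$ is an increasing function times the Rayleigh density $(a/s_0)e^{-a^2/2s_0}$ with $s_0=7/16$. The age at $t=0$ is then stochastically larger than this Rayleigh variable conditioned on $a\le1.7$.

Differentiating $\iint_{a,b>0}e^{-(a^2+b^2)/2-sab}da\,db=\arccos s/\sqrt{1-s^2}$ in $s$ gives the mean of $e^{-ab}$ for two independent unconditioned Rayleigh variables. Dividing by the probability of the conditioning event, we obtain
\begin{equation}
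Q_0\le\frac{1-s_0\arccos s_0/\sqrt{1-s_0^2}}{(1-s_0^2)\,(1-e^{-1.7^2/2s_0})^2}=0.6079\ldots
\label{Q0}
\end{equation}

At maximum density, we first bound the mean age $m(\tau)=\int_0^\infty P_\tau\,da$. Let $D(\xi)=e^{-\xi^2}\int_0^\xi e^{s^2}ds$ be Dawson's integral, and put $\xi=\sqrt{K\tau/2}$. Equation~(\ref{Pbound}) gives
\[
\int_0^\tau P_\tau\,da\le\int_0^\tau e^{-K(a-a^2/2\tau)}da=\frac{2\xi D(\xi)}{K}<\frac{1.285}{1.44}.
\]
Here we used that $2\xi D=1-D'$ is largest at the inflection point $\xi=1.50197\ldots$, where $D=0.42768\ldots$~\cite{AS}. For greater ages, $p_\tau(\tau+b)=G(\tau)e^{-\tau b}p_0(b)\,z(0)/z(\tau)$. Our supposition then gives
\[
\int_\tau^\infty P_\tau\,da\le G(\tau)\int_0^\infty be^{-\tau b}p_0(b)\,db\le\frac{G(\tau)}{e\tau}<0.052 .
\]
Thus $m(\tau)<0.95$.

Next let $\mu(c)=\int_0^cP_\tau\,da$, which is the mean of $\min(a,c)$. Equation~(\ref{Pbound}) gives $P_\tau(a)\le f(a)$, where $f(a)=\exp[-1.44(a-a^2/3.4)]$ on $[0,1.7]$ and $f$ is constant beyond. The function $f$ is nonincreasing and convex, so the trapezoidal rule overestimates its integral. With step $0.1$ we get
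\[
\int_0^{0.4}f<0.31074,\quad f(0.4)=0.60155\ldots,\qquad
\int_0^{1}f<0.58703,\quad f(1)=0.3618\ldots
\]
The concave function $\int_0^cf$ lies below its tangents at $0.4$ and $1$. Hence
\begin{equation}
\mu(c)\le\min\{c,\ 0.0702+0.6016c,\ 0.2252+0.3619c,\ 0.95\}.
\label{mu}
\end{equation}

Compare this with the distribution that puts weights $0.40$, $0.24$, $0.36$ on the ages $0.18$, $0.66$, $2$. On the four intervals separated by these ages, its mean of $\min(a,c)$ equals
\[
c,\qquad 0.072+0.6c,\qquad 0.2304+0.36c,\qquad 0.9504 .
\]
On its own interval, each expression is at least the corresponding entry of Eq.~(\ref{mu}). Moreover,
\[
1-e^{-ab}=b^2\int_0^\infty\min(a,c)\,e^{-bc}\,dc .
\]
Replacing $p_\tau$ by the three-point distribution, first in $a$ and then in $b$, can therefore only lower $Q_\tau$. This yields
\begin{align*}
Q_\tau\ge{}&0.16e^{-0.0324}+0.192e^{-0.1188}+0.288e^{-0.36}\\
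&+0.0576e^{-0.4356}+0.1728e^{-1.32}+0.1296e^{-4}=0.6121\ldots,
\end{align*}
which contradicts Eq.~(\ref{Q0}). Hence $z(\tau)<z(0)$ for all $\tau>0$. Together with Eq.~(\ref{branch}), this proves statement (i).

\subsubsection{The inversion window for fast switching}

We now fix any $K>K_0$ and let $\tau\to0$. For constant $h=H/2$, the solution of Eq.~(\ref{OA}) in the disk is $\alpha_0=(i\omega+U)/H$ with $U=\sqrt{H^2-\omega^2}$. For real $|\omega|>H$, this branch is $U=-i\,\mathrm{sgn}(\omega)\sqrt{\omega^2-H^2}$. In terms of $x=H^2/4$ and the modified Bessel functions $I_n=I_n(x)$,
\[
R(H)\equiv\langle\alpha_0\rangle_g=H\int_{-1}^1g(Hs)\sqrt{1-s^2}\,ds=\frac{H}{K_0}e^{-x}(I_0+I_1).
\]
The function $R$ increases, while $R/H$ has a negative derivative. The static order parameter $r=R(Kr)>0$ is therefore a unique, simple root. With $H=Kr$ it is parametrized by
\begin{equation}
K=\frac{K_0\,e^x}{I_0+I_1},\qquad r=\frac{2\sqrt x}{K},
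\label{static}
\end{equation}
and $K$ increases with $x$.

We first construct the periodic states. In what follows, error terms for $\alpha$ carry polynomial factors in $|\omega|$, which are integrable against $g$. Let $h$ be bounded, with $H'=2\overline h$ in a compact subset of $(0,\infty)$. Then $\alpha_h$ varies by $O(\tau)$ over a period, and averaging Eq.~(\ref{OA}) gives $i\omega\alpha_h+(H'/2)(1-\alpha_h^2)=O(\tau)$. On $\mathrm{Im}\,\omega=1$, the second root $-1/\alpha_0$ of this quadratic stays a positive distance from the unit disk. So $\alpha_h=\alpha_0(H')+O(\tau)$ and $\mathcal F[h]=R(H')+O(\tau)$.

The map $s\mapsto R(Ks)$ sends $[r/2,3r/2]$ into its interior. For small $\tau$, the continuous map $\Delta\mapsto\mathcal F[k\Delta]$ therefore preserves the set of periodic functions with values in this interval. Its image is uniformly Lipschitz, so Schauder's theorem gives a periodic state. Since the root $r$ is simple, every periodic state with values in this interval has $\Delta=r+O(\tau)$ and $\alpha=\alpha_0+O(\tau)$.

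To expand such a state, write Eq.~(\ref{OA}) as $\dot\alpha=i\omega\alpha+kV$ with $V=\Delta(1-\alpha^2)$. Define
\[
q(t)=\int_0^t\Big(k-\frac K2\Big)ds,\qquad V_0=r(1-\alpha_0^2),\qquad W=\langle1-\alpha_0^2\rangle_g .
\]
The function $q$ is odd, satisfies $q(t+\tau)=-q(t)$, and equals $-\frac K2t(1-t/\tau)$ on $[0,\tau]$. Using $i\omega\alpha_0+KV_0/2=0$, we find
\begin{equation}
\alpha(t)-\alpha(0)=q(t)V_0+O(\tau^2),\qquad V(t)-V(0)=q(t)V_1+O(\tau^2),
\label{first}
\end{equation}
where $V_1=rW(1-\alpha_0^2)-2r\alpha_0V_0$. The height difference vanishes at this order. Its leading term follows from periodicity and the evenness of $k$:
\[
\Delta(\tau)-\Delta(0)=\frac12\int_0^\tau[\dot\Delta(t)-\dot\Delta(-t)]\,dt
=\int_0^\tau q\,\big[\langle i\omega V_0\rangle_g+k\langle V_1\rangle_g\big]dt+O(\tau^3).
\]
Now $\int_0^\tau q\,dt=-K\tau^2/12$, $\int_0^\tau q(k-K/2)\,dt=0$, and $i\omega-H\alpha_0=-U$. Hence
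\[
\Delta(\tau)-\Delta(0)=-\frac{Kr\tau^2}{12}\Big[\frac K2W^2-\langle U(1-\alpha_0^2)\rangle_g\Big]+O(\tau^3).
\]
We evaluate both averages on the real axis, using $1-\alpha_0^2=-2i\omega\alpha_0/H$ and dropping odd terms:
\begin{align*}
W&=\frac2{H^2}\Big[1-\int_{|\omega|>H}g\,|\omega|\sqrt{\omega^2-H^2}\,d\omega\Big]=\frac{1-e^{-2x}}{2x},\\
\langle U(1-\alpha_0^2)\rangle_g&=\frac2{H^2}\int_{-H}^Hg\,\omega^2\sqrt{H^2-\omega^2}\,d\omega=\sqrt{2\pi}\,e^{-x}I_1 .
\end{align*}
With Eq.~(\ref{static}), the result is
\begin{equation}
\Delta(\tau)-\Delta(0)=\frac{\pi^2K^2rW^2}{24\,\Omega^2}\,[\Phi(x)-1]+O(\Omega^{-3}),\qquad
\Phi(x)=\frac{\pi x^2I_1(I_0+I_1)}{\sinh^2x}.
\label{height}
\end{equation}

The function $\Phi$ runs from $0$ to $\infty$, and it is strictly increasing. Indeed, the representations $I_0\propto\int_0^1\cosh(xs)(1-s^2)^{-1/2}ds$ and $I_1\propto\int_0^1s\sinh(xs)(1-s^2)^{-1/2}ds$, which have the same prefactor, give $I_1<I_0\tanh x$. Therefore
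\[
\frac{\Phi'}{\Phi}=\frac{I_0}{I_1}+1+\frac{I_0}{x(I_0+I_1)}-2\coth x>\frac{1-2x/\sinh2x}{x(1+\tanh x)}>0 .
\]
The leading term of Eq.~(\ref{height}) thus changes sign exactly once, at the root of $\Phi(x_*)=1$:
\begin{equation}
x_*\simeq0.506,\qquad K_*=\frac{\sqrt{8/\pi}\;e^{x_*}}{I_0(x_*)+I_1(x_*)}\simeq1.996 .
\label{Kstar}
\end{equation}
This proves statement (ii). At $K_*$ the order parameter is already $r\simeq0.71$, so the inversion is not confined to the critical region.

Equation~(\ref{first}) also gives $\Delta(t)=\Delta(0)+rWq(t)+O(\tau^2)$. The peak-to-peak amplitude $A$ and the area $S$ of the $\Delta$--$\rho$ loop are then
\begin{equation}
A=\frac{\pi\,(1-e^{-K^2r^2/2})}{2Kr\,\Omega}+O(\Omega^{-2}),\qquad S=\frac23A+O(\Omega^{-2}).
\label{AS}
\end{equation}
These are the functions of $K$ behind the collapse of $A\Omega$ and $S\Omega$ observed in Ref.~\cite{Lee}. A $1/\Omega$ law for the amplitude was derived for Lorentzian frequencies in Ref.~\cite{Petkoski}.

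Finally, we locate the lower edge of the window. Take $K=K_c$ and $\overline z=1$, so that $z=1+O(\tau)$ by Eqs.~(\ref{logz})--(\ref{mbound}). The moments $M_j=(a^jG)*u$ satisfy $\dot z=u-M_1$, $\dot M_1=z-M_2$, and $\dot M_2=2M_1-M_3$. Thus $\ddot M_1$ is bounded, and $M_1=\overline u+O(\tau^2)$. Averaging Eq.~(\ref{renewal}) gives $\overline u=K_0/2$. Hence $\dot z=kz-K_0/2+O(\tau^2)$ and $z=1+q+O(\tau^2)$, so that
\[
\frac{K_0-K_c}{2}=\overline{\dot qz}=-\overline{q\dot z}=-\frac{K_c}{2}\,\overline{q^2}+O(\tau^3).
\]
Since $\overline{q^2}=K_c^2\tau^2/120$,
\begin{equation}
K_c(\Omega)=K_0\Big(1+\frac{\pi}{15\,\Omega^2}\Big)+O(\Omega^{-3}).
\label{shift}
\end{equation}
Reference~\cite{Lee} suggested that the upward shift of the threshold comes from the quenched edge phases. Equation~(\ref{shift}) shows that a shift remains after this randomness has averaged out.

\subsubsection{Lorentzian frequencies}

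For a Lorentzian of half width $\delta$, Eq.~(\ref{OA}) closes as $\dot\Delta=-\delta\Delta+k\Delta(1-\Delta^2)$~\cite{OA,Petkoski}. The variable $X=\Delta^{-2}-1$ obeys the linear equation $\dot X=2\delta-2(k-\delta)X$. A periodic state exists exactly when $\nu=K-2\delta>0$. It is approached with the relaxation time $1/\nu$, which diverges at the transition, and it is given by
\[
X(t)=2\delta\int_0^\infty e^{-\nu a-2q(t)+2q(t-a)}\,da .
\]
Using $q(-a)=-q(a)$ and $q(\tau-a)=q(a)$, and folding onto $[0,\tau]$, we obtain
\begin{equation}
X(0)-X(\tau)=\frac{4\delta}{1+e^{-\nu\tau}}\int_0^\tau e^{-\nu a}\sinh\big(2|q(a)|\big)\,da>0 .
\end{equation}
Hence $\Delta(\tau)>\Delta(0)$ for all $K>2\delta$ and all $\Omega$, which proves statement (iii).

The conservation law explains the contrast. For a general positive kernel $G$, the weight $e^{-ab}$ in Eq.~(\ref{conserved}) becomes $G(a+b)/[G(a)G(b)]$. For the Lorentzian, $G(a)=e^{-\delta a}$ has no memory and the weight is identically one, so $z(\tau)=z(0)$. Approaching the transition then brings the ratio of the two heights to one, but never reverses their order.

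\subsection{Scale-Free Networks}

The inversion at onset carries over to networks in the annealed approximation~\cite{Ichinomiya}. There $a_{ij}T_{ij}$ is replaced by $\rho\,\kappa_i\kappa_j/(N\langle\kappa\rangle)$, where $\kappa_i$ is the degree of node $i$ and $\langle\cdot\rangle$ is the average over degrees. With $K'=K/N$, periodic states and their degree-weighted order parameter $\Theta$ obey
\begin{equation}
\Theta=\frac{\langle\kappa\,\mathcal F[K'\kappa\rho\Theta]\rangle}{\langle\kappa\rangle},\qquad
\Delta=\langle\mathcal F[K'\kappa\rho\Theta]\rangle .
\end{equation}
Assume $\langle\kappa^2\rangle<\infty$, which holds for degree distributions $\propto\kappa^{-\gamma}$ with $\gamma>3$. We show that every sequence of periodic states with $\Theta\to0$ and bounded $K'$ is eventually inverted, at any fixed $\Omega$.

Equation~(\ref{cubic}) and the boundedness of $\mathcal F$ give $\|\mathcal F[h]-G*h\|\le C\min(\|h\|,\|h\|^3)$ in the supremum norm. By dominated convergence,
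\[
\Theta=K'\frac{\langle\kappa^2\rangle}{\langle\kappa\rangle}\mathcal L\Theta+o(\|\Theta\|),\qquad
\Delta=K'\langle\kappa\rangle\,\mathcal L\Theta+o(\|\Theta\|).
\]
Since $\mathcal L$ is compact, every subsequence of $\Theta/\|\Theta\|$ has a limit point that is a nonnegative eigenfunction of $\mathcal L$. This must be $z/\|z\|$. It follows that $K'\to K_c(\Omega)\langle\kappa\rangle/\langle\kappa^2\rangle$ and that $\Delta/\|\Delta\|\to z/\|z\|$. Statement (i) then gives $\Delta(\tau)<\Delta(0)$.

The limiting ratio $\Delta(\tau)/\Delta(0)$ is therefore the same for every $\gamma>3$ as for global coupling. This is also the range of $\gamma$ in which Ref.~\cite{Lee} observed inversion at a nonvanishing threshold.

\section{summary and discussions}

We have derived phase-shift inversion in the Kuramoto model with periodically switching couplings. For Gaussian frequencies, the state that emerges at the transition is inverted at every switching frequency, including slow switching. For fast switching, we obtained the height difference, amplitude, and loop area in closed form, and found the inversion window $K_0<K<K_*$. The Lorentzian model has a diverging relaxation time and no inversion at all, so critical slowing down cannot be the whole explanation. At onset, the additional ingredient is the memory of the dephasing kernel $G$, which enters through Eq.~(\ref{conserved}). The inversion therefore carries information about the frequency distribution as well as about the transition.

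Our statements concern the limit $N\to\infty$, taken before the long-time limit. We have shown stability only near onset and within the reflection-symmetric OA manifold, and the network result uses the annealed approximation. The upper edge of the inversion window at finite $\Omega$, and the corrections from finite size and sparse connectivity, remain to be determined.

\begin{thebibliography}{99}
\bibitem{Kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\bibitem{Acebron} J. A. Acebr\'on \emph{et al.}, Rev. Mod. Phys. \textbf{77}, 137 (2005).
\bibitem{Holme} P. Holme and J. Saram\"aki, Phys. Rep. \textbf{519}, 97 (2012).
\bibitem{Lee} S. H. Lee, S. Lee, S.-W. Son, and P. Holme, Phys. Rev. E \textbf{85}, 027202 (2012); arXiv:1111.3734.
\bibitem{OA} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008).
\bibitem{So} P. So, B. C. Cotton, and E. Barreto, Chaos \textbf{18}, 037114 (2008).
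\bibitem{Chen} S. Chen, R. Yang, C. Ma, and C. Zheng, Phys. Rev. E \textbf{114}, 064216 (2026).
\bibitem{Petkoski} S. Petkoski and A. Stefanovska, Phys. Rev. E \textbf{86}, 046212 (2012); arXiv:1107.3867.
\bibitem{Chiba} H. Chiba, Ergodic Theory Dynam. Systems \textbf{35}, 762 (2015).
\bibitem{Dietert} H. Dietert, J. Math. Pures Appl. \textbf{105}, 451 (2016).
\bibitem{SMM} S. H. Strogatz, R. E. Mirollo, and P. C. Matthews, Phys. Rev. Lett. \textbf{68}, 2730 (1992).
\bibitem{Bacaer} N. Baca\"er and S. Guernaoui, J. Math. Biol. \textbf{53}, 421 (2006).
\bibitem{Latala} R. Lata{\l}a, Proc. Amer. Math. Soc. \textbf{133}, 1273 (2005).
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8}, 321 (1971); Arch. Ration. Mech. Anal. \textbf{52}, 161 (1973).
\bibitem{MMP} P. Michel, S. Mischler, and B. Perthame, J. Math. Pures Appl. \textbf{84}, 1235 (2005).
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (National Bureau of Standards, Washington, 1964), Sec.~7.1.
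\bibitem{Ichinomiya} T. Ichinomiya, Phys. Rev. E \textbf{70}, 026116 (2004).
\end{thebibliography}

\end{document}
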